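\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=72pt]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=2pt}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\ths}{\theta_{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
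\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Learning linear operators:\\ An elementary proof of the dimension-free rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
\noindent\textbf{Abstract.}
Mollenhauer, M\"ucke and Sullivan showed that least squares regression between Hilbert spaces is an inverse problem whose forward operator has the spectrum of the covariance operator, and that spectral regularisation solves it at a dimension-free rate under a H\"older source condition. We give short, self-contained proofs of both results. The rate follows from one observation. Once the eigenvalues below the regularisation parameter are raised to that parameter, every power function becomes Lipschitz, so powers of the true and empirical covariance operators can be compared entry by entry in their two eigenbases. This replaces the Cordes inequality, the operator-norm perturbation theory of fractional powers, and the separate arguments for low and high smoothness. The only tail bound needed is proved by counting the terms of an even moment. The full range of parameters and the explicit constants are retained.

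\smallskip\noindent\textbf{Keywords.} statistical learning $\bullet$ inverse problems $\bullet$ spectral regularisation $\bullet$ Hilbert--Schmidt operators

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} 62J05 $\bullet$ 65J22 $\bullet$ 47A52 $\bullet$ 47A55
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be square-integrable random elements of separable Hilbert spaces $\cX$ and $\cY$, each of arbitrary dimension. From $n$ independent copies of $(X,Y)$ we wish to estimate a solution $\ths$ of the \emph{regression problem}
\begin{equation}\label{eq:RP}\tag{RP}
\min_{\theta\in L(\cX,\cY)}\E\bigl[\norm{Y-\theta X}^2\bigr].
\end{equation}
In terms of the covariance operators $C_{XX}$ and $C_{YX}$, the normal equation of \eqref{eq:RP} is the \emph{inverse problem}
\begin{equation}\label{eq:IP}\tag{IP}
A_{C_{XX}}[\ths]=C_{YX},\qquad\text{where } A_C[\theta]\defeq\theta C .
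\end{equation}
\citet{MMS}, cited below as [MMS], prove two principal results about this problem. Their Theorem~3.18 says that the \emph{precomposition operator} $A_C$ inherits the spectral structure of $C^*$, even when it fails to inherit compactness. Their Corollary~4.14 concerns estimators $\hth_\alpha$ obtained by spectral regularisation. If $X$ and $Y$ have sub-Gaussian norms and $\ths$ has H\"older smoothness $\nu>0$, then, with probability at least $1-2\delta$,
\begin{equation}\label{eq:intro}
\norm{(\ths-\hth_{\alpha_n})C_{XX}^s}_{S_2(\cX,\cY)}
\lesssim\sqrt{\log(1/\delta)}\;n^{-\frac{s+\nu}{2(1+\nu)}},
\qquad 0\le s\le\tfrac12,
\end{equation}
for large $n$, a suitable $\alpha_n$, and any regularisation strategy of qualification at least $\nu+s$.

\paragraph{Main results.}
We reprove both statements, as Theorems~\ref{thm:spectrum} and~\ref{thm:rates}. The substantial one is \eqref{eq:intro}. Its difficulty is that the smoothness assumption and the error norm involve fractional powers of $C_{XX}$, whereas the estimator involves a possibly discontinuous function of the empirical covariance $\hC_{XX}$, and these two operators do not commute.

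We measure everything against the single operator
\[
W\defeq w(\hC_{XX}),\qquad w(t)\defeq\max\{t,\alpha\}.
\]
The axioms of a regularisation strategy amount to bounds by powers of $w$. Moreover, each power $w^p$ is Lipschitz on bounded intervals, since clipping at $\alpha$ removes the singularity of $t^p$ at the origin. Parseval's identity therefore bounds $C_{XX}^pW^{-p}$ for all $p\ge0$ at once (Lemma~\ref{lem:compare}). Taking $p=\nu$ and $p=s$ in one factorisation of the error gives the result.

\paragraph{Scope of this paper.}
Our contribution is the proof; the theorems are due to [MMS]. Beyond textbook Hilbert space theory and elementary probability, no result is quoted. As in [MMS], the data may be unbounded and no linear model is assumed. A few boundary cases of the original statements need an adjustment, which we explain in Remarks~\ref{rem:spectrum} and~\ref{rem:hypotheses}.

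\begin{remark}[Related work]
The closest arguments are those of [MMS], \citet{BPR}, \citet{BM} and \citet{GS}. We use the same error decomposition as they do. We also use the classical Hilbert--Schmidt estimate for Lipschitz functions of operators \citep{Kittaneh,BS}, and include its short proof. What appears to be new is that, after clipping, this estimate does all of the operator-theoretic work, including the part usually done by operator monotonicity.
\end{remark}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:spectrum} treats the spectrum of $A_C$, and Section~\ref{sec:rates}, which can be read independently of it, proves the rates. Section~\ref{sec:related} compares the argument with earlier ones, and Section~\ref{sec:closing} discusses its reach. The tail bound is proved in Appendix~\ref{sec:appendix}.

\section{Notation and setup of the problem}\label{sec:notation}

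\paragraph{Spaces of operators.}
The spaces $\cX$ and $\cY$ are real, separable and non-zero. We denote the bounded operators by $L(\cX,\cY)$, with norm $\norm{\cdot}$, and the Hilbert--Schmidt operators by $S_2(\cX,\cY)$, with norm $\norm{\cdot}_2$. Recall that $\norm{ST}_2\le\norm{S}_2\norm{T}$ and $\norm{ST}_2\le\norm{S}\norm{T}_2$. We put $\eig_\lambda(T)\defeq\ker(T-\lambda\Id)$ and write $P_E$ for the orthogonal projection onto a closed subspace $E$.

\paragraph{Tensor products.}
The operator $y\otimes x$ maps $v$ to $\ip{x}{v}y$, so $\norm{y\otimes x}_2=\norm{y}\norm{x}$. For a closed subspace $E\subseteq\cX$, the space $\cY\otimes E$ is the closed span in $S_2(\cX,\cY)$ of the $y\otimes x$ with $y\in\cY$ and $x\in E$. When complex spectral values occur, all spaces are complexified, and $\theta\mapsto\theta^*$ and $\otimes$ are extended complex-linearly in each argument.

\paragraph{Covariance operators.}
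Let $(X_i,Y_i)_{i=1}^n$ be independent copies of $(X,Y)$, and set
\begin{align*}
C_{XX}&\defeq\E[X\otimes X], & C_{YX}&\defeq\E[Y\otimes X],\\
\hC_{XX}&\defeq\frac1n\sum_{i=1}^nX_i\otimes X_i, & \hC_{YX}&\defeq\frac1n\sum_{i=1}^nY_i\otimes X_i .
\end{align*}
All four operators are Hilbert--Schmidt, and the two on the left are self-adjoint and positive semi-definite. Differentiating the risk at a minimiser $\ths$ in the direction $y\otimes x$ gives $\E[\ip{y}{\ths X-Y}\ip{x}{X}]=0$ for all $x$ and $y$, which is \eqref{eq:IP}.

\paragraph{Sub-Gaussian norms.}
For a random element $Z$ of a Hilbert space, let $\norm{Z}_{L^p}\defeq(\E\norm{Z}^p)^{1/p}$ and $\norm{Z}_{\psi_2}\defeq\sup_{p\ge1}p^{-1/2}\norm{Z}_{L^p}$.

\section{Inverse problem: The spectrum of precomposition}\label{sec:spectrum}

Precomposition acts on each row of $\theta$ separately. It is therefore a direct sum of copies of one operator, from which its spectral properties can be read off.

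\begin{theorem}[Spectral properties; {[MMS, Theorem~3.18]}]\label{thm:spectrum}
Let $C$ be a bounded operator on $\cX$ and let $\lambda\in\mathbb{C}$.
\begin{enumerate}
\item On $L(\cX,\cY)$ we have $\eig_\lambda(A_C)=\{\theta\mid\ran\theta^*\subseteq\eig_\lambda(C^*)\}$. For $y\ne0$, this space contains $y\otimes v$ exactly when $v\in\eig_\lambda(C^*)$. In particular, $A_C$ and $C^*$ have the same point spectrum.
\end{enumerate}
On $S_2(\cX,\cY)$ the following hold.
\begin{enumerate}[resume]
\item $A_C^*=A_{C^*}$.
\item $\eig_\lambda(A_C)=\cY\otimes\eig_\lambda(C^*)$, and the point, continuous and residual spectra of $A_C$ equal those of $C^*$.
\item If $C$ is compact and self-adjoint, then $A_C=\sum_\lambda\lambda P_{\cY\otimes\eig_\lambda(C)}$, where the sum runs over the eigenvalues of $C$ and converges in operator norm. Moreover, $g(A_C)=A_{g(C)}$ for every bounded real function $g$.
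\item If $C$ is compact and non-zero, then $A_C$ is compact exactly when $\dim\cY<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equation $\theta C=\lambda\theta$ is equivalent to $(C^*-\lambda\Id)\theta^*=0$, and the range of $(y\otimes v)^*=v\otimes y$ is spanned by $v$. This proves (a).

Let $(e_i)_{i\in I}$ be an orthonormal basis of $\cY$. The map $U\theta\defeq(\theta^*e_i)_{i\in I}$ is unitary from $S_2(\cX,\cY)$ onto $\ell^2(I;\cX)$, with inverse $(x_i)\mapsto\sum_ie_i\otimes x_i$. It carries $\cY\otimes E$ onto $\ell^2(I;E)$, and
\[
UA_CU^{-1}=(C^*)^\oplus,\qquad\text{where } T^\oplus(x_i)_{i\in I}\defeq(Tx_i)_{i\in I}.
\]
The operator $T^\oplus$ has norm $\norm{T}$, adjoint $(T^*)^\oplus$ and kernel $\ell^2(I;\ker T)$. If $T$ has dense range, then so has $T^\oplus$, because finitely supported sequences are dense. If $T$ is bijective, then $T^\oplus$ has the inverse $(T^{-1})^\oplus$. Both converses follow by looking at one coordinate. Taking $T=C^*$ gives (b), and taking $T=C^*-\lambda\Id$ gives (c).

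For (d), apply the linear isometry $T\mapsto U^{-1}T^\oplus U$ to the norm-convergent series $C=\sum_\lambda\lambda P_{\eig_\lambda(C)}$. The spaces $\cY\otimes\eig_\lambda(C)$ have dense span, and on each of them both $g(A_C)$ and $A_{g(C)}$ act as multiplication by $g(\lambda)$.

For (e), a finite direct sum of compact operators is compact. If $I$ is infinite, choose $x$ with $C^*x\neq0$. The bounded family $(e_i\otimes x)_{i\in I}$ then has orthogonal images $e_i\otimes C^*x$ of equal non-zero norm, so $A_C$ is not compact.
\end{proof}

\begin{remark}[Boundary cases]\label{rem:spectrum}
In [MMS] the eigenspace in (a) is also written as $\cY\otimes\eig_\lambda(C^*)$. The Hilbert tensor product contains only its Hilbert--Schmidt elements: for $C=\Id$ and $\lambda=1$ the eigenspace is all of $L(\cX,\cY)$. In (e) one must exclude $C=0$.
\end{remark}

\section{Regularisation of Hilbert--Schmidt regression}\label{sec:rates}

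From now on we abbreviate $C\defeq C_{XX}$ and $\hC\defeq\hC_{XX}$.

\begin{definition}[Regularisation strategy]\label{def:filter}
A \emph{spectral regularisation strategy} of \emph{qualification} at least $q>0$ is a family of Borel functions $g_\alpha\colon[0,\infty)\to\mathbb{R}$, $\alpha>0$, with residuals $r_\alpha(t)\defeq1-tg_\alpha(t)$, such that
\[
|tg_\alpha(t)|\le D,\qquad|g_\alpha(t)|\le B/\alpha,\qquad|r_\alpha(t)|\le\gamma_0,\qquad t^q|r_\alpha(t)|\le\gamma_q\alpha^q
\]
for all $t\ge0$ and $\alpha>0$. We choose the upper bound $B$ to be at least $1$ and put $\bar\gamma\defeq\max\{\gamma_0,\gamma_q\}$. The associated estimator is $\hth_\alpha\defeq\hC_{YX}\,g_\alpha(\hC)$.
\end{definition}

\begin{assumption}[H\"older source condition]\label{ass:source}
For some $\nu,R>0$, equation \eqref{eq:IP} has a solution of the form $\ths=\tilde\theta C^\nu$ with $\norm{\tilde\theta}_2\le R$.
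\end{assumption}

The sample will enter our estimates only through the two numbers
\[
\eps\defeq\norm{\hC-C}_2\qquad\text{and}\qquad\eta\defeq\norm{\Delta}_2,\quad\text{where }\Delta\defeq\ths\hC-\hC_{YX}.
\]

\subsection{Clipping the spectrum}

Fix $\alpha>0$, and let $w(t)\defeq\max\{t,\alpha\}$ and $W\defeq w(\hC)$. Reading Definition~\ref{def:filter} for $t\le\alpha$ and for $t>\alpha$ shows that
\[
|g_\alpha|\le\max\{B,D\}/w\qquad\text{and}\qquad|r_\alpha|\le\bar\gamma\,(\alpha/w)^q .
\]
Since $w\ge\alpha$, it follows that, whenever $s\le1$ and $\nu+s\le q$,
\begin{equation}\label{eq:filter}
\norm{g_\alpha(\hC)W^s}\le\max\{B,D\}\,\alpha^{s-1},\qquad
\norm{W^\nu r_\alpha(\hC)W^s}\le\bar\gamma\,\alpha^{\nu+s}.
\end{equation}
These bounds involve functions of $\hC$ alone. The next lemma is the only step that compares non-commuting operators.

\begin{lemma}[Comparison of powers]\label{lem:compare}
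Let $M\ge\max\{\alpha,\norm{C},\norm{\hC}\}$. Then, for every $p\ge0$,
\[
\norm{W^{-p}C^p}=\norm{C^pW^{-p}}\le1+p\,\eps\,\alpha^{-p}\max\{\alpha^{p-1},M^{p-1}\}.
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases $(u_i)$ and $(v_j)$ of $\cX$ with $Cu_i=\lambda_iu_i$ and $\hC v_j=\mu_jv_j$. If $f$ is $\Lambda$-Lipschitz on $[0,M]$, then Parseval's identity gives
\begin{equation}\label{eq:lipschitz}
\norm{f(C)-f(\hC)}_2^2=\sum_{i,j}\bigl(f(\lambda_i)-f(\mu_j)\bigr)^2\ip{u_i}{v_j}^2
\le\Lambda^2\sum_{i,j}(\lambda_i-\mu_j)^2\ip{u_i}{v_j}^2=\Lambda^2\eps^2 .
\end{equation}
The function $f=w^p$ is constant on $[0,\alpha]$ and has derivative $pt^{p-1}$ on $(\alpha,M)$, so we may take $\Lambda=p\max\{\alpha^{p-1},M^{p-1}\}$. As $C^pw(C)^{-p}$ is a contraction and $\norm{W^{-p}}\le\alpha^{-p}$,
\[
\norm{C^pW^{-p}}\le\norm{w(C)^pW^{-p}}=\norm{\Id+(w(C)^p-W^p)W^{-p}}\le1+\Lambda\eps\alpha^{-p}.
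\]
Finally, $W^{-p}C^p$ is the adjoint of $C^pW^{-p}$.
\end{proof}

\subsection{Convergence analysis}

\paragraph{Error decomposition.}
We first bound the error for a fixed sample.

\begin{proposition}[Deterministic error bound]\label{prop:error}
Let Assumption~\ref{ass:source} hold, let $s\in[0,\frac12]$ and $q\ge\nu+s$, and put $M\defeq1+\norm{C}$. If $\eps\le\alpha\le1$, then
\[
\norm{(\ths-\hth_\alpha)C^s}_2\le\frac32\,\alpha^s\Bigl[(1+\nu)M^\nu\bar\gamma R\,(\alpha^\nu+\eps)+\max\{B,D\}\,\frac{\eta}{\alpha}\Bigr].
\]
\end{proposition}

\begin{proof}
By the definitions, $\ths-\hth_\alpha=\ths r_\alpha(\hC)+\Delta g_\alpha(\hC)$. Substituting $\ths=\tilde\theta C^\nu$ and inserting powers of $W$ yields
\begin{equation}\label{eq:factor}
(\ths-\hth_\alpha)C^s=\Bigl[\tilde\theta\,\bigl(C^\nu W^{-\nu}\bigr)\bigl(W^\nu r_\alpha(\hC)W^s\bigr)+\Delta\,\bigl(g_\alpha(\hC)W^s\bigr)\Bigr]\bigl(W^{-s}C^s\bigr).
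\end{equation}
Since $\norm{\hC}\le\norm{C}+\eps\le M$, Lemma~\ref{lem:compare} applies. With $\eps\le\alpha\le1\le M$, it gives
\begin{align*}
\norm{W^{-s}C^s}&\le1+s\eps/\alpha\le\tfrac32,\\
\alpha^\nu\norm{C^\nu W^{-\nu}}&\le\alpha^\nu+\nu\eps\,(\alpha^{\nu-1}+M^{\nu-1})\le(1+\nu)M^\nu(\alpha^\nu+\eps).
\end{align*}
The remaining factors of \eqref{eq:factor} are bounded by \eqref{eq:filter}, $\norm{\tilde\theta}_2\le R$ and $\norm{\Delta}_2=\eta$.
\end{proof}

\paragraph{Concentration bounds.}
Both $\eps$ and $\eta$ measure the deviation of an average of rank-one operators from its mean. Put
\[
\ell\defeq\log(1/\delta),\qquad B_{\psi_2}\defeq\norm{\ths}\norm{X}_{\psi_2}^2+\norm{X}_{\psi_2}\norm{Y}_{\psi_2}.
\]

\begin{lemma}[Sampling errors]\label{lem:sampling}
Let $\norm{X}_{\psi_2}$ and $\norm{Y}_{\psi_2}$ be finite, let $\delta\in(0,\frac12]$ and let $n\ge\ell$. With probability at least $1-2\delta$,
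\[
\eps\le20e\norm{X}_{\psi_2}^2\sqrt{\ell/n}\qquad\text{and}\qquad\eta\le20eB_{\psi_2}\sqrt{\ell/n}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\norm{Z\otimes X}_{L^p}\le\norm{Z}_{L^{2p}}\norm{X}_{L^{2p}}\le2p\norm{Z}_{\psi_2}\norm{X}_{\psi_2}$. Thus Lemma~\ref{lem:tail} applies to $\xi=Z\otimes X$, in the Hilbert--Schmidt norm, with $K=2\norm{Z}_{\psi_2}\norm{X}_{\psi_2}$. The choice $Z=X$ bounds $\eps$. The choice $Z=\ths X-Y$ bounds $\eta$, because then $\E\xi=0$ by \eqref{eq:IP} and $K\le2B_{\psi_2}$. A union bound completes the proof.
\end{proof}

\paragraph{Overall error bounds and rates.}
It remains to substitute one estimate into the other.

\begin{theorem}[Convergence rates; {[MMS, Corollary~4.14]}]\label{thm:rates}
Let $\norm{X}_{\psi_2}$ and $\norm{Y}_{\psi_2}$ be finite and let Assumption~\ref{ass:source} hold. Let $s\in[0,\frac12]$, $q\ge\nu+s$, $\delta\in(0,\frac12]$ and $n\ge\ell=\log(1/\delta)$. Define
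\[
\kappa_{\nu,C}\defeq30e(1+\nu)(1+\norm{C})^\nu,\qquad
\bar\kappa\defeq\max\bigl\{\kappa_{\nu,C}\bar\gamma R,\;64e(D+1)B\,B_{\psi_2}\bigr\}.
\]
\begin{enumerate}
\item If $\alpha\in(0,1]$ and $n\alpha^2\ge400e^2\norm{X}_{\psi_2}^4\ell$, then, with probability at least $1-2\delta$,
\[
\norm{(\ths-\hth_\alpha)C^s}_2\le\kappa_{\nu,C}\bar\gamma R\,\alpha^s\Bigl(\alpha^\nu+\norm{X}_{\psi_2}^2\sqrt{\ell/n}\Bigr)+30e\max\{B,D\}B_{\psi_2}\,\alpha^{s-1}\sqrt{\ell/n}.
\]
\item If $\delta\le1/e$, $\alpha_n\defeq n^{-\frac1{2(1+\nu)}}$ and
\[
n\ge n_0\defeq\max\Bigl\{\norm{X}_{\psi_2}^4,\;\bigl(1152e^2\norm{X}_{\psi_2}^4\ell\bigr)^{1/\nu}\Bigr\}^{1+\nu},
\]
then, with probability at least $1-2\delta$,
\[
\norm{(\ths-\hth_{\alpha_n})C^s}_2\le3\bar\kappa\sqrt{\log(1/\delta)}\;n^{-\frac{s+\nu}{2(1+\nu)}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) On the event of Lemma~\ref{lem:sampling}, the hypothesis on $n\alpha^2$ gives $\eps\le\alpha$. Insert the bounds on $\eps$ and $\eta$ into Proposition~\ref{prop:error}.

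(b) Write $\alpha=\alpha_n$, so that $n^{-1/2}=\alpha^{1+\nu}$. The condition $n\ge n_0$ says exactly that
\[
\alpha\norm{X}_{\psi_2}^2\le1\qquad\text{and}\qquad n\alpha^2\ge1152e^2\norm{X}_{\psi_2}^4\ell .
\]
The second inequality allows us to use (a). By the first, together with $\ell\ge1$ and $\max\{B,D\}\le(D+1)B$, each of the three terms in (a) is at most $\bar\kappa\sqrt\ell\,\alpha^{s+\nu}$.
\end{proof}

\begin{remark}[Comparison with the original statement]\label{rem:hypotheses}
Part (b) has the $\alpha_n$, $n_0$ and $\bar\kappa$ of [MMS], with an explicit value for their unspecified constant $\kappa_{\nu,C}$. Part (a) implies the bound for general $\alpha$ that results from their Propositions~4.12 and~4.13. We have made explicit two conditions that their proof also uses. The normalisation $B\ge1$ enters their Lemma~A.4, where $B^{1/2-s}$ is replaced by $B$. The condition $n\ge\ell$ is a hypothesis of their Theorem~4.11, but is not repeated in their corollary.

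The latter condition follows from $n\ge n_0$ if $1152e^2\norm{X}_{\psi_2}^4\ge1$, and it cannot be dropped in general. To see this, take $X=tG$ and $Y=G'$ with independent standard normal variables $G$ and $G'$, so that $\ths=0$. Use $g_\alpha(\lambda)=(\lambda+\alpha)^{-1}$ with $n=2$, $\nu=1$ and $s=0$, and take $R$ so small that the second entry of $\bar\kappa$ dominates. Then $\bar\kappa$ is a fixed multiple of $t$. For fixed $\delta$ and $t\downarrow0$, we have $n_0\to0$, while $2\alpha_2\hth_{\alpha_2}/t\to G_1G_1'+G_2G_2'$, a standard Laplace variable. The conclusion of (b) would thus give $e^{-c\sqrt\ell}\le2e^{-\ell}$ for a fixed $c$ and all $\ell\ge1$, which is false.
\end{remark}

\section{Related work and comparison of proofs}\label{sec:related}

\subsection{The original argument}

The proof of the rates in [MMS] adapts that of \citet{BM}. It passes through five simultaneous concentration statements and treats $\nu<1$ and $\nu\ge1$ by different decompositions. It also quotes four results from the literature:
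\begin{enumerate}
\item the Cordes inequality $\norm{S^pT^p}\le\norm{ST}^p$ for $0\le p\le1$, which is equivalent to the L\"owner--Heinz theorem;
\item a Lipschitz estimate for $T\mapsto T^\nu$ in operator norm, for real $\nu\ge1$;
\item a lemma of \citet{MP03} on intermediate qualifications;
\item a concentration inequality of \citet{MaurerPontil}.
\end{enumerate}
Here (a), (b) and the case distinction are all replaced by Lemma~\ref{lem:compare}. Nothing is lost by measuring $\hC-C$ in Hilbert--Schmidt norm, since that is the norm in which its concentration is proved. Item (c) and the filter lemmas of [MMS] reduce to \eqref{eq:filter}; the scalar split at $t=\alpha$ used there is standard \citep[e.g.][Section~5.1]{LRRC}. Item (d) is replaced by Lemma~\ref{lem:tail}.

The direct sum in Section~\ref{sec:spectrum} is the coordinate form of the familiar representation of $A_C$ as a tensor product of operators \citep[Section~12.4]{Aubin}. That representation is pointed out in [MMS, Remark~3.4], but is not used in their proof of the spectral result.

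\subsection{Regression with bounded covariates}

\citet{BPR} and \citet{LRRC} write the source function as the product of an operator monotone function and a Lipschitz function, and treat the two factors separately. Inequality \eqref{eq:lipschitz} is well known in this literature; for the proof by two eigenbases, see \citet[Proposition~D.4]{RBM}. It does not apply to $t^p$ with $0<p<1$, and clipping is what removes this obstacle.

\citet{GS} avoid factorising the source function by dominating the residual with a power of the resolvent. They then split the exponent into an integer part, handled by telescoping, and a fractional part, which needs a separate comparison inequality. \citet{HPPSS} extend this approach to vector-valued responses, a setting also analysed by \citet{MSMGL}. These works on spectral algorithms assume bounded covariates or kernels, so they do not contain Theorem~\ref{thm:rates}. Several of them obtain faster rates from eigenvalue decay, which our argument does not exploit.

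\section{Interpretation and implications}\label{sec:closing}

The factorisation \eqref{eq:factor} shows why the dimension of the response plays no role. The space $\cY$ appears only in the leftmost factors $\tilde\theta$ and $\Delta$, and all other factors are operators on $\cX$. Likewise, the sampling scheme matters only through $\eps$ and $\eta$, so Proposition~\ref{prop:error} applies to dependent or heavy-tailed data whenever these two numbers can be bounded.

\paragraph{Beyond H\"older source conditions.}
Clipping also shortens the capacity-independent form of the argument of \citet{GS}. Let $\ths$ be any Hilbert--Schmidt solution of \eqref{eq:IP}, let $s\in[0,\frac12]$ and let $0<\nu\le q-s$. The function $(\alpha/w)^\nu$ is $(\nu/\alpha)$-Lipschitz on $[0,\infty)$, so \eqref{eq:lipschitz} gives
\[
\alpha^\nu\norm{\ths W^{-\nu}}_2\le\alpha^\nu\norm{\ths w(C)^{-\nu}}_2+\nu\norm{\ths}\,\eps/\alpha .
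\]
Using \eqref{eq:factor} with $\ths$ in place of $\tilde\theta C^\nu$, we obtain, for every sample and every $\alpha>0$,
\[
\norm{(\ths-\hth_\alpha)C^s}_2\le\Bigl(1+\frac{s\eps}{\alpha}\Bigr)\alpha^s\Bigl[\bar\gamma\alpha^\nu\norm{\ths w(C)^{-\nu}}_2+\frac{\bar\gamma\nu\norm{\ths}\,\eps+\max\{B,D\}\,\eta}{\alpha}\Bigr].
\]
The first term in the bracket does not depend on the sample, and any source condition bounds it by a scalar computation.

\appendix
\section{Technical results}\label{sec:appendix}

Up to its constant, the following tail bound is known \citep{PS,MaurerPontil}. We prove it by the even-moment expansion familiar from Khintchine's inequality.

\begin{lemma}[Averages of sub-exponential vectors]\label{lem:tail}
Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d.\ random elements of a separable real Hilbert space with $\norm{\xi}_{L^p}\le Kp$ for all $p\ge1$. If $\frac12\le\ell\le n$, then, with probability at least $1-e^{-\ell}$,
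\[
\Bigl\lVert\frac1n\sum_{i=1}^n\xi_i-\E\xi\Bigr\rVert\le10eK\sqrt{\ell/n}.
\]
\end{lemma}

\begin{proof}
Put $k\defeq\lceil\ell\rceil$, so that $k\le n$ and $k\le2\ell$. Let $S\defeq\sum_i(\xi_i-\E\xi)$ and $\zeta_i\defeq\xi_i-\xi_i'$, where $(\xi_i')$ is an independent copy of $(\xi_i)$. The $\zeta_i$ are independent and symmetric, with $\norm{\zeta_i}_{L^p}\le2Kp$. Jensen's inequality, applied conditionally on $(\xi_i)$, gives
\[
\E\norm{S}^{2k}\le\E\Bigl\lVert\sum_i\zeta_i\Bigr\rVert^{2k}
=\sum_{i_1,\dots,i_{2k}}\E\bigl[\ip{\zeta_{i_1}}{\zeta_{i_2}}\cdots\ip{\zeta_{i_{2k-1}}}{\zeta_{i_{2k}}}\bigr].
\]
Consider a term in which each index $j$ occurs $m_j$ times. If some $m_j$ is odd, replacing $\zeta_j$ by $-\zeta_j$ shows that the term vanishes. Otherwise, by the Cauchy--Schwarz inequality, independence and $m^m\le e^mm!$, the term is at most
\[
\prod_j\E\norm{\zeta_j}^{m_j}\le(2eK)^{2k}\prod_jm_j!\,.
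\]
Each vector $(m_j)$ arises from $(2k)!/\prod_jm_j!$ terms, and there are $\binom{n+k-1}{k}\le(2n)^k/k!$ vectors with even entries summing to $2k$. Hence
\[
\E\norm{S}^{2k}\le(2eK)^{2k}\,\frac{(2k)!}{k!}\,(2n)^k\le\bigl(4eK\sqrt{kn}\bigr)^{2k}.
\]
By Markov's inequality, $\norm{S}\le\sqrt e\cdot4eK\sqrt{kn}$ outside an event of probability at most $e^{-k}\le e^{-\ell}$. The claim follows from $k\le2\ell$ and $4\sqrt{2e}<10$.
\end{proof}

\end{document}
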